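\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
    \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hB}{\widehat B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The doubling constant in the Reverse H\"older Inequality]{Optimal dependence on the doubling constant in the Reverse H\"older Inequality for $A_\infty$ weights}
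\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal dependence on the doubling constant in the weak Reverse H\"older Inequality of Hyt\"onen, P\'erez and Rela. On a space of homogeneous type with quasimetric constant $\kappa$ and doubling order $D_\mu$, the inequality holds with exponent
\[
r(w)=1+\frac{1}{c\,\log^6(2\kappa)\,(2\kappa)^{D_\mu}\,[w]_{A_\infty}},
\]
where $c$ is absolute. The base $2\kappa$ replaces $32\kappa^2(4\kappa^2+\kappa)^2$ and is best possible for every $\kappa\ge1$. On metric spaces with doubling constant $C_\mu$, the gain of integrability is of order $1/(C_\mu[w]_{A_\infty})$, and examples on trees match it up to an absolute factor. We also give a version for flat weights and an improved open property for Muckenhoupt classes.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
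In this article we determine how the exponent in the Reverse H\"older Inequality (RHI) for $A_\infty$ weights depends on the doubling constant of the underlying measure.

We first fix the setting, which is that of \cite{HPR}. Let $(\cS,d,\mu)$ be a space of homogeneous type. Thus $d$ is a symmetric quasimetric, $d(x,y)\le\kappa(d(x,z)+d(z,y))$ with $\kappa\ge1$, and $\mu$ is a Borel measure such that
\[
0<\mu(2B)\le C_\mu\,\mu(B)<\infty
\]
for every ball $B=B(x,r)=\{y:d(x,y)<r\}$. Each ball comes with a center $x_B$ and a radius $r(B)$, and $tB=B(x_B,t\,r(B))$. We take the least possible $C_\mu$ and put $D_\mu=\log_2C_\mu$. As in \cite{HPR}, balls are assumed to be open, $d$ to be continuous, and Lebesgue's differentiation theorem to hold.

We write $f(E)=\int_Ef\,d\mu$ and $f_B=\avgint_Bf\,d\mu=f(B)/\mu(B)$, and $Mf(x)=\sup_{B\ni x}|f|_B$ is the uncentered maximal function. A weight is a nonnegative function, integrable on balls and not almost everywhere zero. Its Fujii--Wilson constant $[w]_{A_\infty}$ (see \cite{Fujii,Wilson}) is the least $K\ge1$ such that
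\[
\int_BM(w\chi_B)\,d\mu\le K\,w(B)\qquad\text{for all balls }B,
\]
and $w\in A_\infty$ means here that this constant is finite.

Extending a Euclidean result from \cite{HP}, Hyt\"onen, P\'erez and Rela \cite[Theorem 1.1]{HPR} proved that
\begin{equation}\label{eq:HPR}
\left(\avgint_Bw^{r}\,d\mu\right)^{1/r}\le2(4\kappa)^{D_\mu}\avgint_{2\kappa B}w\,d\mu,
\qquad r=1+\frac1{\tau[w]_{A_\infty}},
\end{equation}
with
\[
\tau=6\big(32\kappa^2(4\kappa^2+\kappa)^2\big)^{D_\mu}.
\]
For a metric this is $\tau=6\cdot800^{D_\mu}=6\,C_\mu^{9.64\ldots}$. The first power of $[w]_{A_\infty}$ is optimal, and Anderson, Hyt\"onen and Tapiola \cite{AHT} showed that some dilation of the ball is necessary. What remains to be understood in the exponent is the size of $\tau$.

Later work in this setting has enlarged and characterized the class of weights that satisfy a weak RHI; see \cite{AHT,KKM,Prats}. For flat weights, that is, as $[w]_{A_\infty}\to1$, Parissis and Rela \cite{PR} obtained the range $r<1+1/(2^n([w]_{A_\infty}-1))$ on $\mathbb R^n$ and the exact range on the line. Related asymptotic results on metric spaces are in \cite{AB,My}. To our knowledge, the order of growth of $\tau$ was not known even for metric spaces.

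\subsection{Main results}
We call a number $\Lambda\ge1$ \emph{admissible} if
\begin{equation}\label{eq:G}
\mu\big((2\kappa)^tB\big)\le\Lambda^{t+1}\mu(B)\qquad\text{for all balls $B$ and all real $t\ge0$}.
\end{equation}
By iteration, both
\[
(2\kappa)^{D_\mu}\qquad\text{and}\qquad\Lambda_\mu:=\sup_B\frac{\mu(2\kappa B)}{\mu(B)}
\]
are admissible, and $\Lambda_\mu\le(4\kappa)^{D_\mu}$. When $\kappa=1$, both equal $C_\mu$.

\begin{theorem}[Weak RHI with optimal dependence on the doubling constant]\label{thm:main}
Let $\Lambda$ be admissible and let $w\in A_\infty$. Put
\[
r(w)=1+\frac1{c_\kappa\,\Lambda\,[w]_{A_\infty}},\qquad c_\kappa=c\log^6(2\kappa),
\]
where $c$ is a sufficiently large absolute constant. Then, for every ball $B$,
\[
\frac1{\mu(2\kappa B)}\int_Bw^{r(w)}\,d\mu\le2\left(\avgint_{2\kappa B}w\,d\mu\right)^{r(w)}.
\]
In particular, \eqref{eq:HPR} holds with $\tau=c_\kappa(2\kappa)^{D_\mu}$, and on metric spaces with $\tau=c\,C_\mu$.
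\end{theorem}

The next result shows that the dependence on $\Lambda$ cannot be improved. Its spaces are bounded, hence are themselves balls, so a larger dilation or a larger constant on the right hand side would not help. Recall that $[w]_{A_\infty}\le[w]_{A_1}:=\|Mw/w\|_\infty$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\kappa\ge1$. In each of the following cases there are a bounded space of homogeneous type with quasimetric constant $\kappa$ and a weight $w$ on it with the stated properties.
\begin{itemize}
\item[(a)] Given $\Lambda\ge16$ and $K\ge8$: $\ \Lambda_\mu\le\Lambda$, $\ [w]_{A_\infty}\le K$, and
\[
\int_\cS w^r\,d\mu=\infty\qquad\text{for }r=1+\frac{256}{\Lambda K}.
\]
\item[(b)] Given $K>1$, $0<\alpha<1$ and $\eps>0$: $\ [w]_{A_1}\le K$, and
\[
\int_\cS w^r\,d\mu=\infty\qquad\text{for }r=1+\frac{\eps}{\max\{\Lambda_\mu,(2\kappa)^{D_\mu}\}^{\alpha}}.
\]
\end{itemize}
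\end{theorem}

Thus, for each fixed $\kappa$, the best $\tau$ over all spaces with $\Lambda_\mu\le\Lambda$ has exact order $\Lambda$. For metric spaces it is comparable to $C_\mu$, with absolute constants. By (b), the base $2\kappa$ in $(2\kappa)^{D_\mu}$ is optimal for every $\kappa$, even among weights whose $A_1$ constant is below any prescribed $K>1$.

We have not optimized $c$, and for small $D_\mu$ the explicit constant of \cite{HPR} may be numerically smaller. We do not know whether the factor $\log^6(2\kappa)$ can be removed.

At the price of a larger structural constant in front, the exponent can be made to tend to infinity for flat weights.

\begin{theorem}[Weak RHI including flat weights]\label{thm:flat}
Let $1<[w]_{A_\infty}<\infty$. Then, for every ball $B$,
\[
\left(\avgint_Bw^r\,d\mu\right)^{1/r}\le3\Lambda_\mu^3\avgint_{2\kappa B}w\,d\mu,
\qquad r=1+\frac1{5c_\kappa\,\Lambda_\mu\,([w]_{A_\infty}-1)}.
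\]
If $[w]_{A_\infty}\le5/4$, then $5c_\kappa$ can be replaced by $12$.
\end{theorem}

Finally, Theorem \ref{thm:main} improves \cite[Theorem 1.2]{HPR}. For $1<p<\infty$, write $\sigma=w^{-1/(p-1)}$ and $[w]_{A_p}=\sup_Bw_B(\sigma_B)^{p-1}$.

\begin{corollary}[Open property]\label{cor:open}
If $w\in A_p$ and $\Lambda$ is admissible, then
\[
[w]_{A_{p-\eps}}\le2^{p-1}\Lambda_\mu^p[w]_{A_p}\qquad\text{for}\qquad\eps=\frac{p-1}{1+c_\kappa\Lambda[\sigma]_{A_\infty}}.
\]
\end{corollary}

Section \ref{sec:flat} treats flat weights, the simplest case, where a single Vitali selection suffices. Section \ref{sec:general} contains the main new tool, Lemma \ref{lem:packing}, and the proofs of Theorem \ref{thm:main} and its consequences. The examples are constructed in Section \ref{sec:sharp}.

\section{The proof for flat weights}\label{sec:flat}

From now on $\gamma=2\kappa$, so that $d(x,y)\le\gamma\max\{d(x,z),d(z,y)\}$. In this section and the next, the RHI is proved on a fixed ball $B_0$ of radius $R$. We write $\hB=\gamma B_0$ and normalize $w_{\hB}=1$; if $w(\hB)=0$ there is nothing to prove. The upper semicontinuous function $\delta(x)=\dist(x,B_0)/R$ satisfies
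\begin{equation}\label{eq:delta}
\{\delta<1\}\subset\hB,\qquad\delta(y)\le\gamma\max\{\delta(x),d(x,y)/R\}.
\end{equation}
We localize by means of negative powers of $\delta$, understood as $+\infty$ where $\delta=0$. Distance functions are a familiar device for this purpose; see, for instance, \cite{Prats}.

Flat weights satisfy a Gurov--Reshetnyak condition, as observed in \cite{PR}. The proof below exploits that condition in the spirit of Korenovskyy, Lerner and Stokolos \cite{KLS}, keeping track of the doubling constant.

\begin{proof}[Proof of Theorem \ref{thm:flat} for flat weights]
Let $\eta=[w]_{A_\infty}-1\le1/4$ and $\Lambda=\Lambda_\mu$. Put $\Theta=1+4\Lambda\eta$, and note that $(1-2\eta)^{-1}\le\min\{2,\Theta\}$. Since $M(w\chi_B)\ge\max\{w,w_B\}$ almost everywhere on $B$,
\begin{equation}\label{eq:GR}
\int_B(w_B-w)_+\,d\mu=\int_B(w-w_B)_+\,d\mu\le\eta\,w(B).
\end{equation}
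Applying this on $\gamma B$ and on $B$, respectively, gives
\begin{equation}\label{eq:GR2}
w_B\le\Theta\,w_{\gamma B},\qquad\mu\big(B\cap\{w>(1-2\eta)w_B\}\big)\ge\tfrac12\mu(B)
\end{equation}
whenever $w_B>0$.

Define $\zeta=\Lambda^3\Theta^{\log_\gamma(1/\delta)}$ and $\psi=\min\{w,\zeta\}$. Fix $\lambda=\Lambda^3\Theta^t$ with $t\ge1$, and let $x$ be a Lebesgue point of $w$ with $\psi(x)>\lambda$. Then $\delta(x)<\gamma^{-t}$, so $B(x,R/\gamma)\subset\hB\subset B(x,\gamma^2R)$. Together with \eqref{eq:GR2}, this gives
\[
w_{B(x,\gamma^{-j}R)}\le\Lambda^3\Theta^{j-1},\qquad j=1,2,\dots
\]
Let $B_x$ be the first of these balls on which the average exceeds $\lambda$. Its index satisfies $j>t+1$. Hence $w_{\gamma B_x}\le\lambda$, and \eqref{eq:delta} shows that $B_x\subset\hB\cap\{\Theta\zeta>\lambda\}$.

For $j=1,2,\dots$ in turn, select a maximal family of balls $B_x$ of radius $\gamma^{-j}R$ that are disjoint from one another and from those already selected. The resulting family $\{B_i\}$ is countable, and every $x$ as above belongs to some $\gamma B_i$. By \eqref{eq:GR} and \eqref{eq:GR2},
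\begin{align*}
\int_{\hB\cap\{\psi>\lambda\}}(w-\lambda)\,d\mu
&\le\eta\sum_iw(\gamma B_i)\le\eta\Lambda\lambda\sum_i\mu(B_i)\\
&\le2\eta\Lambda\lambda\,\mu\big(\hB\cap\{\min(2w,\Theta\psi)>\lambda\}\big).
\end{align*}
For $0<\lambda<\Lambda^3\Theta$ we bound the left hand side by $w(\hB)=\mu(\hB)$. Integrate against $\lambda^{\eps-1}d\lambda$ over $(0,L)$. In terms of the finite quantity $X_L=\int_{\hB}w\min\{\psi,L\}^\eps d\mu$, we get
\[
\frac{X_L}{\eps(1+\eps)}\le\frac{(\Lambda^3\Theta)^\eps}{\eps}\mu(\hB)+\frac{4\eta\Lambda\Theta^\eps}{1+\eps}X_L.
\]
Take $\eps=1/(12\Lambda\eta)$ and $r=1+\eps$. Then $\Theta^\eps\le e^{1/3}<3/2$, so the last term can be absorbed:
\[
X_L\le3r\Lambda^{3\eps}\mu(\hB)\le(3\Lambda^3)^r\mu(B_0).
\]
Since $\psi=w$ on $B_0$, we conclude by letting $L\to\infty$.
\end{proof}

\section{Proofs for general $A_\infty$ weights}\label{sec:general}

Let $\Lambda$ be admissible. Replacing $\Lambda$ by $e\Lambda$, we may assume that $\log\Lambda\ge1$. We use the integers
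\[
m=\left\lceil\frac{\log\gamma}{\log(4/3)}\right\rceil\le5\log\gamma,\qquad n=\lceil10\log\Lambda\rceil\le11\log\Lambda,\qquad T=2n+4.
\]

\subsection{A packing lemma}
The $A_\infty$ condition on a ball $B$ controls averages of $w$ over balls \emph{contained} in $B$. We therefore have to cover small balls rather than points, and enlarging the balls of a Vitali covering for this purpose would cost further powers of the doubling constant. Instead, we average over all balls that contain a given small ball, through a range of about $\log\Lambda$ scales. Geometric errors of size $\Lambda^{O(1)}$ then enter only through their logarithms. A logarithmic number of scales also underlies the maximal inequalities of Stein and Str\"omberg \cite{SS} and of Naor and Tao \cite{NT}, although we do not use their results.

\begin{lemma}\label{lem:packing}
Let $f\ge0$ be integrable, let $\lambda>0$, and suppose that $\Omega=\{Mf>\lambda\}\ne\cS$. Write $\rho(x)=\dist(x,\cS\setminus\Omega)$. Let $\beta_i=B(z_i,s_i)$ be finitely many balls with $f_{\beta_i}>\Lambda^T\lambda$, and put $U=\bigcup_iB(z_i,\rho(z_i))$. Suppose that the numbers $a_i\ge0$ satisfy
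\begin{equation}\label{eq:packing}
\sum_{i:\,\beta_i\subset B}a_i\le f(B)\qquad\text{for every ball }B\subset U.
\end{equation}
Then, with an absolute constant $C_0$,
\[
\sum_ia_i\le C_0\,m^6\,\frac{\Lambda}{\log\Lambda}\int_U\min\{Mf,\Lambda^{10}\lambda\}\,d\mu.
\]
\end{lemma}

\begin{proof}
Put $v=f+\lambda$ and $\Phi=\min\{Mv,\Lambda^{10}\lambda\}$. On $U\subset\Omega$ we have $Mv\le2Mf$, so it suffices to prove the estimate with $\int_U\Phi\,d\mu$ on the right.

\smallskip
\emph{Step 1: the scales.} Write $\rho_i=\rho(z_i)$ and $\mu_i=\mu(B(z_i,\gamma\rho_i))$. Since $\beta_i\subset\Omega$, we have $s_i\le\rho_i$. The ball $B(z_i,\gamma\rho_i)$ meets $\cS\setminus\Omega$, so
\begin{equation}\label{eq:top}
f(B(z_i,\gamma\rho_i))\le\lambda\mu_i.
\end{equation}
It follows that $\Lambda^T\mu(\beta_i)<\mu_i\le\Lambda^{2+\log_\gamma(\rho_i/s_i)}\mu(\beta_i)$, that is, $s_i<\gamma^{-2n-2}\rho_i$.

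Let $R_k=\gamma^{k/m}$ for $k\in\mathbb Z$. Let $t_i$ be the largest integer with $\gamma R_{t_i}\le\rho_i$, so that $\rho_i<\gamma^2R_{t_i}$, and let $I_i=\{k\in\mathbb Z:t_i-2mn\le k\le t_i\}$. Then
\begin{equation}\label{eq:scales}
s_i<\gamma^{-2n-2}\rho_i<R_k\le\rho_i/\gamma,\qquad k\in I_i.
\end{equation}
Consider the sets
\[
S_{i,k}=\Big\{x\in\cS:\sup_{y\in\beta_i}d(x,y)<R_k\Big\}.
\]
They increase with $k$, they contain $z_i$ when $k\in I_i$, and they are Borel because the supremum is lower semicontinuous. If $k\in I_i$ and $x\in S_{i,k}$, then
\begin{gather}
\beta_i\subset B(x,R_k)\subset B(z_i,\rho_i)\subset U,\label{eq:inU}\\
B(x,R_k)\subset S_{i,k+m},\qquad B(x,\gamma R_k)\subset S_{i,k+2m-1},\label{eq:steps}\\
\mu_i\le\Lambda^{5+(t_i-k)/m}\mu(B(x,R_k)).\label{eq:vol}
\end{gather}
The inclusions follow from the quasi-triangle inequality. For the last one we use
\[
\kappa(1+\gamma)\le3\kappa^2=\tfrac34\gamma^2\le\gamma^{2-1/m};
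\]
having $2m-1$ rather than $2m$ in \eqref{eq:steps} will be essential. Inequality \eqref{eq:vol} follows from \eqref{eq:G} and $B(z_i,\gamma\rho_i)\subset B(x,\gamma^2\rho_i)\subset B(x,\gamma^4R_{t_i})$.

For $x\in\cS$, let $J(x)$ be the set of those $k$ for which there is an $i$ with $k\in I_i$ and $x\in S_{i,k}$. For such $i$ we have $d(x,z_i)<\rho_i/\gamma$, whence $\rho_i/\gamma\le\rho(x)\le\gamma\rho_i$. So \eqref{eq:scales} gives $\gamma^{-2n-3}\rho(x)<R_k\le\rho(x)$, and therefore
\begin{equation}\label{eq:J}
\#J(x)\le3mn\,\chi_U(x).
\end{equation}

\smallskip
\emph{Step 2: a potential.} For $k\in I_i$ define
\[
W_{i,k}=\sup_{x\in S_{i,k}}v(B(x,R_k)),\qquad P_{i,k}=\Lambda^{(t_i-k)/m}\,\frac{W_{i,k}}{\lambda\mu_i}.
\]
The numbers $W_{i,k}$ are nondecreasing in $k$. From $v\ge\lambda$, \eqref{eq:vol}, \eqref{eq:inU} and \eqref{eq:top},
\begin{equation}\label{eq:P}
\Lambda^{-5}\le P_{i,k}\le2\Lambda^{(t_i-k)/m}.
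\end{equation}
Let $b_i$ be the least element of $I_i$ such that $P_{i,k}\le\Lambda^5$ for all $b_i\le k\le t_i$. It exists because $P_{i,t_i}\le2$. Since $P_{i,k}\ge\Lambda^{-1/m}P_{i,k-1}$,
\begin{equation}\label{eq:start}
\text{either}\quad b_i=t_i-2mn\quad\text{or}\quad P_{i,b_i}\ge\Lambda^4.
\end{equation}
By \eqref{eq:vol}, $v_{B(x,R_k)}\le\Lambda^5\lambda P_{i,k}$ for $x\in S_{i,k}$. Consequently,
\begin{equation}\label{eq:Phi}
\Phi\ge v_{B(x,R_k)}\ \text{ on }B(x,R_k)\qquad\text{if }b_i\le k\le t_i\text{ and }x\in S_{i,k}.
\end{equation}

\smallskip
\emph{Step 3: the exceptional indices.} Let $I_i'=\{k:b_i\le k\le t_i-2m+1\}$, a set with at most $2mn$ elements. For $k\in I_i'$ choose a ball $B_{i,k}$ of radius $R_k$, centered in $S_{i,k}$, with $v(B_{i,k})\ge W_{i,k}/2$. For $k\in\mathbb Z$ define
\[
F_k=\sum_{i:\,k\in I_i'}a_i\frac{\chi_{B_{i,k}}}{\mu(B_{i,k})},\qquad
H_k=\Big\{F_k>\frac{\Lambda}{n^2}\Phi\Big\},\qquad
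G_k=H_k\setminus\bigcup_{l\le k-m}H_l.
\]
Each point lies in at most $m$ of the sets $G_k$.

Call $i$ \emph{exceptional} if $\mu(B_{i,k}\setminus H_k)>\mu(B_{i,k})/4$ for some $k\in I_i'$. If $F_k(x)>0$, then $k+m\in J(x)$ by \eqref{eq:steps}. Hence \eqref{eq:J} yields
\begin{equation}\label{eq:bad}
\sum_{i\text{ exceptional}}a_i\le4\sum_k\int_{\cS\setminus H_k}F_k\,d\mu\le\frac{12m\Lambda}{n}\int_U\Phi\,d\mu.
\end{equation}

To handle the other indices, we introduce
\[
h_{i,k}=\frac1{W_{i,k}}\int_{S_{i,k}}\Big(\chi_{G_{k-m}}+\frac1n\Big)\Phi\,d\mu,\qquad k\in I_i.
\]
Fix $x$ and $k\in J(x)$. Every $i$ with $k\in I_i$ and $x\in S_{i,k}$ satisfies \eqref{eq:inU} and $W_{i,k}\ge v(B(x,R_k))$. By \eqref{eq:packing}, the sum of $a_i/W_{i,k}$ over these $i$ is at most $1$. Therefore
\begin{equation}\label{eq:upper}
\sum_ia_i\sum_{k\in I_i}h_{i,k}\le\int_U\Phi(x)\sum_{k\in J(x)}\Big(\chi_{G_{k-m}}(x)+\frac1n\Big)d\mu(x)\le4m\int_U\Phi\,d\mu.
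\end{equation}

\smallskip
\emph{Step 4: passing to a larger scale.} Let $i$ be nonexceptional and let $k\in I_i'$. We claim that there is $k'\in\{k+m,\,k+2m-1\}\subset I_i$ with
\begin{equation}\label{eq:onestep}
h_{i,k'}\ge\frac{c_0}{m^5\Lambda}\,\frac{P_{i,k}}{P_{i,k'}},
\end{equation}
where $c_0>0$ is absolute. Write $B=B_{i,k}$.

If $\mu(B\cap G_k)\ge\mu(B)/2$, take $k'=k+m$. By \eqref{eq:steps} and \eqref{eq:Phi},
\[
h_{i,k'}\ge\frac{v(B)}{2W_{i,k'}}\ge\frac{W_{i,k}}{4W_{i,k'}}=\frac1{4\Lambda}\frac{P_{i,k}}{P_{i,k'}}.
\]

Otherwise, since $i$ is nonexceptional, $\bigcup_{l\le k-m}H_l$ covers at least a quarter of the measure of $B$. By \eqref{eq:Phi},
\[
\frac{\Lambda}{4n^2}\,v(B)\le\sum_{l\le k-m}\int_BF_l\,d\mu.
\]
Suppose that some $B_{j,l}$ with $l\le k-m$ meets $B$. A common point belongs to $S_{j,l+m}\subset S_{j,k}$, so $\beta_j\subset\gamma B$. The ball $\gamma B$ has radius $R_{k+m}$ and its center lies in $S_{i,k+m}$, so both \eqref{eq:inU} and \eqref{eq:Phi} apply to it. By \eqref{eq:packing},
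\[
\sum_{l\le k-m}\int_BF_l\,d\mu\le2mn\sum_{j:\,\beta_j\subset\gamma B}a_j\le2mn\,v(\gamma B)\le2mn\int_{\gamma B}\Phi\,d\mu.
\]
Now take $k'=k+2m-1$. Since $\gamma B\subset S_{i,k'}$, the last two displays give
\[
h_{i,k'}\ge\frac1{nW_{i,k'}}\int_{\gamma B}\Phi\,d\mu\ge\frac{\Lambda}{16mn^4}\frac{W_{i,k}}{W_{i,k'}}=\frac{\Lambda^{1/m}}{16mn^4}\cdot\frac1\Lambda\frac{P_{i,k}}{P_{i,k'}}.
\]
As $\Lambda^{1/m}\ge(\log\Lambda)^4/(24m^4)$ and $n\le11\log\Lambda$, the claim follows.

\smallskip
\emph{Step 5: telescoping.} For nonexceptional $i$, start at $k_0=b_i$ and iterate $k\mapsto k'$ until reaching the first index $k_\ell\notin I_i'$. Then $t_i-2m<k_\ell\le t_i$, so $P_{i,k_\ell}\le2\Lambda^2\le\Lambda^3$ by \eqref{eq:P}. Using $y\ge1+\log y$, we obtain
\[
\sum_{j=1}^\ell\frac{P_{i,k_{j-1}}}{P_{i,k_j}}\ge\ell+\log\frac{P_{i,b_i}}{\Lambda^3}\ge\log\Lambda.
\]
The last inequality is clear in the second case of \eqref{eq:start}. In the first case it follows from $P_{i,b_i}\ge\Lambda^{-5}$ and $\ell\ge n-1\ge9\log\Lambda$, since each step has length less than $2m$. Thus \eqref{eq:onestep} gives
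\[
\sum_{k\in I_i}h_{i,k}\ge\frac{c_0\log\Lambda}{m^5\Lambda}.
\]
Inserting this into \eqref{eq:upper} and adding \eqref{eq:bad} proves the lemma.
\end{proof}

\subsection{The weak Reverse H\"older Inequality}
We now follow the general plan of \cite{HPR}: estimate both $w$ and its maximal function on level sets, integrate, and absorb. With $B_0$, $\hB$ and $\delta$ as in Section \ref{sec:flat}, and $w_{\hB}=1$, put $K=[w]_{A_\infty}$, $f=w\chi_{\hB}$ and
\[
u=Mf,\qquad d\nu=\Big(w+\frac u{4K}\Big)\chi_{\hB}\,d\mu,\qquad\psi=\min\big\{u,\Lambda^{T\log_\gamma(1/\delta)}\big\}.
\]
The definition of $K$ gives $\nu(\hB)\le\frac54\mu(\hB)$. For $t\ge0$ we have
\[
E_t:=\{\psi>\Lambda^t\}=\{u>\Lambda^t\}\cap\{\delta<\gamma^{-t/T}\}\subset\hB.
\]

\begin{lemma}\label{lem:level}
For every $\lambda\ge\Lambda^{20}$,
\[
\nu(\{\psi>\Lambda^T\lambda\})\le2C_0m^6\frac{\Lambda}{\log\Lambda}\int_{\{\psi>\lambda\}}\min\{u,\Lambda^{10}\lambda\}\,d\mu.
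\]
\end{lemma}

\begin{proof}
If a ball $B$ meets $\hB$, then $\hB\subset B(x_B,\gamma\max\{r(B),\gamma^2R\})$. For such a ball and any $s>2$, \eqref{eq:G} therefore shows that
\begin{equation}\label{eq:size}
\mu(B)\le\Lambda^{-s}\mu(\hB)\quad\Longrightarrow\quad r(B)\le\gamma^{4-s}R.
\end{equation}
Write $\lambda=\Lambda^t$ with $t\ge20$, and let $\Omega=\{u>\lambda\}$. By \eqref{eq:size}, the balls with $f_B>\lambda$ have bounded radii. Vitali's selection gives a disjoint subfamily $\{B_j\}$ such that each of these balls $B$ meets some $B_j$ with $r(B)\le\gamma\,r(B_j)$, and so lies in $\gamma^3B_j$. Hence
\[
\mu(\Omega)\le\Lambda^4\sum_j\mu(B_j)\le\Lambda^{4-t}\mu(\hB).
\]
In particular $\Omega\ne\cS$. Let $\rho$ be as in Lemma \ref{lem:packing}.

Let $\mathcal F$ be the family of balls $\beta$ that meet $E_{t+T}$ and satisfy $f_\beta>\Lambda^T\lambda$. Take $\beta\in\mathcal F$ with center $z$, and $x\in\beta\cap E_{t+T}$. Since $\beta\subset B(z,\rho(z))\subset\Omega$, \eqref{eq:size} gives $\rho(z)\le\gamma^{8-t}R$. By \eqref{eq:delta}, every $y\in B(z,\rho(z))$ then satisfies
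\[
\delta(y)<\gamma\max\{\gamma^{-(t+T)/T},\gamma^{9-t}\}=\gamma^{-t/T}.
\]
Thus $B(z,\rho(z))\subset E_t\subset\hB$.

Take finitely many balls $\beta_1,\beta_2,\dots$ from $\mathcal F$, listed so that $f_{\beta_i}$ is nonincreasing, and set
\[
e_i=\beta_i\setminus\bigcup_{j<i}\beta_j,\qquad a_i=\frac12\Big(w(e_i)+\frac{f_{\beta_i}\,\mu(e_i)}{4K}\Big).
\]
The set $U$ of Lemma \ref{lem:packing} is contained in $E_t$. The $e_i$ are disjoint, so for any ball $B\subset U$,
\[
\sum_{i:\,\beta_i\subset B}a_i\le\frac12\Big(w(B)+\frac1{4K}\int_BM(w\chi_B)\,d\mu\Big)\le w(B)=f(B).
\]
Lemma \ref{lem:packing} now gives
\[
w\Big(\bigcup_i\beta_i\Big)+\frac1{4K}\int\max_i(f_{\beta_i}\chi_{\beta_i})\,d\mu\le2C_0m^6\frac{\Lambda}{\log\Lambda}\int_{E_t}\min\{u,\Lambda^{10}\lambda\}\,d\mu.
\]
On $E_{t+T}$ we have $u=\sup_{\beta\in\mathcal F}f_\beta\chi_\beta$. The space is separable and balls are open, so a countable subfamily has the same supremum: apply the Lindel\"of property to $\{\beta\in\mathcal F:f_\beta>q\}$ for each rational $q$. Monotone convergence finishes the proof.
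\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eps=1/(c_\kappa\Lambda K)$. For $L>\Lambda^{20}$ put $X_L=\int\min\{\psi,L\}^\eps d\nu<\infty$. We integrate the inequality of Lemma \ref{lem:level} against $\eps\lambda^{\eps-1}d\lambda$ over $(\Lambda^{20},L)$. The integral of the left hand side is at least
\[
\Lambda^{-T\eps}X_L-\Lambda^{20\eps}\nu(\hB).
\]
On the right hand side, Fubini's theorem and $\psi\le u$ give
\begin{align*}
\int_{\Lambda^{20}}^L\eps\lambda^{\eps-1}&\int_{\{\psi>\lambda\}}\min\{u,\Lambda^{10}\lambda\}\,d\mu\,d\lambda\\
&\le\eps\int_{\hB}\min\{\psi,L\}^\eps\int_0^u\min\{u,\Lambda^{10}\lambda\}\frac{d\lambda}\lambda\,d\mu\\
&=\eps(1+10\log\Lambda)\int_{\hB}\min\{\psi,L\}^\eps u\,d\mu\le44\,\eps K(\log\Lambda)X_L.
\end{align*}
The logarithms cancel, and we arrive at
\[
\big(\Lambda^{-T\eps}-88\,C_0m^6\Lambda K\eps\big)X_L\le\tfrac54\Lambda^{20\eps}\mu(\hB).
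\]
Here $20\log\Lambda\le T\log\Lambda\le26\log^2\Lambda\le26\Lambda$ and $m\le5\log(2\kappa)$. So, if the absolute constant $c$ is large enough, the bracket is at least $3/4$ and $\Lambda^{20\eps}\le6/5$. Then $X_L\le2\mu(\hB)$. Since $\psi=u\ge w$ almost everywhere on $B_0$, letting $L\to\infty$ yields
\[
\int_{B_0}w^{1+\eps}\,d\mu\le2\mu(\hB),
\]
which is the asserted inequality. It implies \eqref{eq:HPR} because $\mu(\hB)\le(4\kappa)^{D_\mu}\mu(B_0)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:flat}]
We may assume $5c_\kappa\ge12$, so Section \ref{sec:flat} and H\"older's inequality cover $K\le5/4$. If $K>5/4$, then $K\le5(K-1)$, and we use Theorem \ref{thm:main} with $\Lambda=\Lambda_\mu$, followed by H\"older's inequality.
\end{proof}

\subsection{The open property}
\begin{proof}[Proof of Corollary \ref{cor:open}]
We argue as in \cite{HPR}. The exponent $r=r(\sigma)$ equals $(p-1)/(p-\eps-1)$. By Theorem \ref{thm:main}, the $A_{p-\eps}$ expression for $w$ on a ball $B$ is
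\[
w_B\left(\avgint_B\sigma^r\,d\mu\right)^{(p-1)/r}\le\Lambda_\mu w_{\gamma B}\,(2\Lambda_\mu\sigma_{\gamma B})^{p-1}\le2^{p-1}\Lambda_\mu^p[w]_{A_p}.\qedhere
\]
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

The examples are trees in which a ball can collect much of the weight only if it also contains a heavy ancestor, and that ancestor keeps the average small. Apart from $\gamma=2\kappa$, the notation of this section is independent of the previous ones.

\subsection{A family of trees}
Fix integers $N\ge2$ and $\ell\ge1$, and a number $1<b\le2$. Let $\cT$ be the infinite rooted tree in which a vertex $x$ of generation $|x|<\ell$ has one child and every other vertex has $N$ children. The root has generation $0$. Attach to each $x\in\cT$ one additional child $x^*$, called a \emph{leaf}, and set $|x^*|=|x|$. Let $\cS$ consist of $\cT$ and the leaves.

Every point counts as its own ancestor. We write $x\wedge y$ for the nearest common ancestor of $x$ and $y$, and $\cS_x$ for the set of descendants of $x$. Define heights by $h(x)=2^{-|x|/\ell}$ and $h(x^*)=0$ for $x\in\cT$. With $s=\log_2\gamma\ge1$, put
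\[
d(x,y)=\big(2h(x\wedge y)-h(x)-h(y)\big)^s,\qquad\mu(\{y\})=(bN)^{-|y|}.
\]
As the $s$-th power of a tree metric, $d$ is a quasimetric with constant $2^{s-1}=\kappa$. The space is bounded and all its points are isolated, so the standing assumptions on continuity and differentiation hold.

The ball with center $x$ and radius $R$ is
\begin{equation}\label{eq:ball}
B=\{y:2h(x\wedge y)-h(y)<H\},\qquad H=h(x)+R^{1/s}.
\end{equation}
Its \emph{top} is the highest ancestor $v$ of $x$ with $h(v)<H$. We have $v\in B\subset\cS_v$, and so
\begin{equation}\label{eq:mass}
\mu(\{v\})\le\mu(B)\le\frac{2b}{b-1}\,\mu(\{v\}).
\end{equation}
Dilating $B$ by $t\ge1$ multiplies $H$ by at most $t^{1/s}$, and hence lowers the generation of the top by at most $\lceil(\ell/s)\log_2t\rceil$. Taking $t=\gamma$ and $t=2$,
\begin{equation}\label{eq:doub}
\Lambda_\mu\le\frac{2b}{b-1}(bN)^\ell,\qquad(2\kappa)^{D_\mu}=C_\mu^s\le\Big(\frac{2b}{b-1}\Big)^s(bN)^{\ell+s}.
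\end{equation}

Let $0<\theta\le\frac14\log_2b$ and $q=1-\theta$. By convexity, $q\ge4^{-\theta}\ge b^{-1/2}$. The function
\[
\omega(y)=(bq)^{|y|}
\]
is integrable and increases with $|y|$. For $r=1+4\theta/\log_2b\le2$ we have $b^{r-1}q^r\ge2^{4\theta}q^2\ge1$. Therefore
\begin{equation}\label{eq:div}
\int_{\cS\setminus\cT}\omega^r\,d\mu\ge N^{-\ell}\sum_{k\ge\ell}(b^{r-1}q^r)^k=\infty,\qquad r=1+\frac{4\theta}{\log_2b},
\end{equation}
and the integral also diverges for every larger $r$.

\subsection{The weights}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Take $\ell=1$, $b=2$, $N=\lfloor\Lambda/8\rfloor\ge\Lambda/16$ and $\theta=4/(KN)\le1/4$. Let $w=\omega$ on the leaves and $w=0$ on $\cT$. By \eqref{eq:doub}, $\Lambda_\mu\le8N\le\Lambda$. Since $4\theta\le256/(\Lambda K)$, the divergence follows from \eqref{eq:div}. It remains to estimate $[w]_{A_\infty}$.

Let $B$ be a ball as in \eqref{eq:ball}, with top $v$ and $w(B)>0$. Let $a$ be the highest ancestor of $x$ with $2h(a)<H$. The leaves in $B$ are exactly the leaves in $\cS_a$. Since heights in $\cT$ double at each step, $a$ is either $v$ or a child of $v$, and $a=v$ is possible only if $v$ is a leaf or the root.

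Suppose for the moment that $v$ is not the root. If $a$ is a leaf, then $w(B)=\omega(v)\mu(\{v\})$. Otherwise $a\in\cT$ is a child of $v$, and
\[
w(B)=\sum_{j\ge1}N^{j-1}\Big(\frac qN\Big)^{|v|+j}\le\frac{\omega(v)\mu(\{v\})}{N\theta}=\frac K4\,\omega(v)\mu(\{v\}).
\]
We have thus shown that
\begin{equation}\label{eq:avg}
w_{B'}\le\frac K4\inf_{B'}\omega\qquad\text{for every ball $B'$ not containing the root.}
\end{equation}

Now let $v$ be arbitrary again. Take $y\in B$ and a ball $B'\ni y$ that meets $\cS_a$, and let $v'$ be its top. If $v'$ is an ancestor of $v$, then \eqref{eq:mass} gives $(w\chi_B)_{B'}\le w(B)/\mu(\{v\})\le4w_B$. If not, then $v'\in\cS_a$ and $v'$ is not the root, so $y\in\cS_a$ and \eqref{eq:avg} applies. Hence
\[
M(w\chi_B)\le4w_B+\frac K4\,\omega\chi_{\cS_a}\qquad\text{on }B.
\]
Pairing each vertex with its leaf shows that $\int_{\cS_a}\omega\,d\mu\le2w(B)$. We conclude that $[w]_{A_\infty}\le4+K/2\le K$.
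\end{proof}

The zeros of this weight are not essential. The upper bounds remain valid if the tree is cut off at a finite generation, and adding $1$ to $w$ does not increase $[w]_{A_\infty}$. This gives positive weights on finite spaces, hence weights in every $A_p$, for which the constant in the RHI with exponent $1+256/(\Lambda K)$ is arbitrarily large.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Choose $\ell\ge2$ with $\alpha(\ell+s)<\ell-1$, and put $g=2^{1/\ell}$. Choose an integer $J\ge\ell$ with $g^{-J}\le g^2-g$, and then $b\in(1,2]$ with $b^J\le(K+1)/2$. For large $N$, let $\theta=4N^{1-\ell}/(K-1)$ and $w=\omega$.

Let $B$ be a ball as in \eqref{eq:ball}, with top $v$. We claim that for $j\ge J$ it contains at most $2N^{j-\ell+1}$ points of generation $|v|+j$. This is immediate if $v$ is the root or a leaf. Otherwise $H\le g\,h(v)$, so each such point $y$ satisfies
\[
2h(x\wedge y)<(g+g^{-j})h(v)\le g^2h(v).
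\]
This forces $|x\wedge y|\ge|v|+\ell-1$. Hence all these points descend from the ancestor of $x$ in $\cT$ of generation $|v|+\ell-1$, which proves the claim.

Splitting $B$ at generation $|v|+J$, we obtain
\[
w(B)\le b^Jw(v)\mu(B)+2N^{1-\ell}w(v)\mu(\{v\})\sum_{j\ge J}q^j\le K\,w(v)\mu(B).
\]
Since $w(v)=\inf_Bw$, this means that $[w]_{A_1}\le K$. Finally, by \eqref{eq:doub}, the exponent $r$ in \eqref{eq:div} satisfies
\[
(r-1)\max\{\Lambda_\mu,(2\kappa)^{D_\mu}\}^\alpha\le C\,N^{1-\ell+\alpha(\ell+s)},
\]
with $C$ independent of $N$. The right hand side is less than $\eps$ for large $N$.
\end{proof}

\end{document}
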